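\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\supp}{\mathrm{supp}}

\title[Continuous orbit equivalence superrigidity of shifts]{Continuous orbit equivalence superrigidity of shifts over countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37B05; Secondary 37A20, 37B10, 20E08}

\begin{document}

\begin{abstract}
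We determine the countably infinite groups whose full shifts over finite alphabets are superrigid for continuous orbit equivalence. They are exactly the one-ended groups, the infinite cyclic group and the infinite dihedral group. The same classification holds for every non-trivial subshift of finite type with a safe symbol. For all other groups, in particular for non-abelian free groups, we construct an action which is continuously orbit equivalent but not conjugate to the given shift. Over one-ended groups, superrigidity holds for all topologically free shifts with a safe symbol, without assuming finite type, a finite alphabet, finite generation or amenability. We also show that in Li's rigidity theorems for almost $\Zz G$-projective systems, one-endedness can replace all other hypotheses on the acting group.
\end{abstract}

\maketitle

\setlength{\parindent}{0cm} \setlength{\parskip}{0.3cm}

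\section{Introduction}

Bernoulli actions are the standard test case in orbit equivalence theory. In the measurable setting, their behaviour depends strongly on the acting group. For many groups with property (T), the orbit equivalence relation remembers both the group and the action \cite{Po}, whereas all non-trivial Bernoulli actions of a given free group are orbit equivalent \cite{Bo}.

The topological version of the theory was developed by Li \cite{Li}. By a system, we mean an action of a countable discrete group on a non-empty compact Hausdorff space by homeomorphisms. It is topologically free if no non-trivial group element fixes a non-empty open set pointwise. Two systems $G \acts X$ and $H \acts Y$ are continuously orbit equivalent if there are a homeomorphism $\varphi\colon X \to Y$ and continuous maps $a\colon G \times X \to H$ and $b\colon H \times Y \to G$ with
\begin{equation}
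\label{coe}
  \varphi(g.x) = a(g,x).\varphi(x), \qquad \varphi^{-1}(h.y) = b(h,y).\varphi^{-1}(y).
\end{equation}
They are conjugate if one can take $a(g,x) = \rho(g)$ for an isomorphism $\rho\colon G \to H$. We call a topologically free system \emph{superrigid} if it is conjugate to every topologically free system, of any group, to which it is continuously orbit equivalent. For metrizable $X$, this means by \cite[Theorem~1.2]{Li} that the Cartan pair $(C(X) \rtimes_r G, C(X))$ determines the system among topologically free ones. This paper answers the following question:

\hspace{0.5cm} Over which groups is the full shift superrigid?

Let us recall what is known. The main results of \cite{Li} concern topologically free systems $G \acts X$ which are almost $\Zz G$-projective. This means that $C(X,\Zz)$ is the direct sum of the constant functions and a projective $\Zz G$-module. Li showed that for such a system, continuous orbit equivalence with a topologically free system $H \acts Y$ implies conjugacy in two situations \cite[Theorems~1.3 and 1.4]{Li}. In the first, $G$ is torsion-free, and $H$ is finitely generated, nilpotent and not virtually infinite cyclic. In the second, $G \not\cong \Zz$ is a duality group, and $H$ is finitely generated and solvable. His principal examples, over torsion-free groups, are Bernoulli actions and subshifts with a safe symbol, i.e., with a letter which appears in no forbidden word.

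Building on work of Schmidt \cite{Sch}, Chung and Jiang \cite{CJ} then showed that over a finitely generated one-ended group which is not torsion, every continuous cocycle of the full shift with countable target is cohomologous to a homomorphism. They also treated subshifts with a specification property, and they deduced superrigidity when the group is moreover amenable and torsion-free. For full shifts, Cohen \cite{Co} extended the cocycle theorem to all finitely generated one-ended groups. Versions for coinduced actions and generalized shifts are due to Jiang \cite{J1,J3}; see \cite{BrT} for a recent application.

With more than one end, cocycle rigidity fails \cite{CJ}, but this does not decide our question. Indeed, for topologically free and transitive actions of $\Zz$, continuous orbit equivalence implies conjugacy by a theorem of Boyle and Tomiyama \cite{BT}. Jiang \cite{J2} proved the same for minimal actions of the infinite dihedral group $D_\infty$, and he gave minimal counterexamples for some other virtually cyclic groups. We are not aware of any earlier example of a full shift over an infinite group which fails to be superrigid.

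Our first main result is a complete classification.

\begin{theorem}
\label{main1}
Let $G$ be a countably infinite group and $A$ a finite alphabet. Let $X \subseteq A^G$ be a subshift of finite type with a safe symbol and with more than one point, for instance a full shift on at least two letters. Then $G \acts X$ is superrigid if and only if $G$ is one-ended, $G \cong \Zz$ or $G \cong D_\infty$.
\end{theorem}

Here ends are defined by means of almost invariant sets, so $G$ need not be finitely generated. For example, full shifts over $\mathbb{Q}$, $D_\infty$ and $SL_3(\Zz)$ are superrigid. Those over $\mathbb{F}_2$, $SL_2(\Zz)$, $\Zz^2 * \Zz^2$, $\Zz \times \Zz/2$ and $\mathbb{Q}/\Zz$ are not.

Over one-ended groups, we can allow many more systems. In the next statement, a shift with a safe symbol may have any compact alphabet and need not be of finite type (see Definition~\ref{def-safe}).

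\begin{theorem}
\label{main2}
Let $G \acts X$ and $H \acts Y$ be continuously orbit equivalent, topologically free systems, and suppose that $G$ or $H$ is one-ended. Then the two systems are conjugate in each of the following cases:
\begin{enumerate}
\item[(a)] $G \acts X$ is a shift with a safe symbol;
\item[(b)] $G \acts X$ is almost $\Zz G$-projective and $H$ is solvable.
\end{enumerate}
\end{theorem}

The hypotheses of \cite[Theorems~1.3 and 1.4]{Li} force $G$ to be trivial or one-ended, so (b) generalizes both theorems. Part (a) removes every condition on $H$ from \cite[Corollary~1.5]{Li}. For the full shift on a finite alphabet over a finitely generated group, (a) follows quickly from \cite{CJ,Co}, and we do not claim that case as new.

The proofs have three ingredients. The first is the principal new one. It produces actions which are continuously orbit equivalent to a shift but differ from it in a strong sense.

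\begin{theorem}
\label{nonrigid}
Let $G$ be a countably infinite group which is neither one-ended nor virtually cyclic. Let $X$ be a shift of finite type over $G$ with a safe symbol and a disconnected compact alphabet. Then there is a topologically free action of $G$ on $X$ which is continuously orbit equivalent to the shift action, but which is not a factor of any shift of finite type over $G$ with a safe symbol. In particular, it is not a factor of any Bernoulli action.
\end{theorem}

If $G$ splits over a finite subgroup, we reglue each orbit near certain markers, and we do so exactly when the surroundings of the marker deviate from a reference configuration. In the new action, two correctly surrounded markers force a third one to be correctly surrounded. Information therefore travels in from infinity along a binary tree, which is impossible in a shift with a safe symbol. For locally finite groups we reglue at infinitely many scales. The virtually cyclic groups other than $\Zz$ and $D_\infty$ are handled by a similar regluing and a count of periodic points.

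The second ingredient passes from cocycles to conjugacies. Li's result of this kind \cite[Theorem~1.6]{Li} needs $G$ to be amenable and torsion-free. We replace both assumptions by an integrality condition, which holds if the system has a fixed point or is almost $\Zz G$-projective.

\begin{theorem}
\label{integral}
Let $G \acts X$ and $H \acts Y$ be topologically free systems which are continuously orbit equivalent, with $a$ as in \eqref{coe}. Suppose that there is a $G$-invariant homomorphism $\mu\colon C(X,\Zz) \to \Zz$ with $\mu(1) = 1$. If $a$ is cohomologous to a homomorphism $G \to H$, then the two systems are conjugate.
\end{theorem}

The third ingredient is cocycle rigidity. Part (a) adapts the method of \cite{Sch,CJ,Co}, and part (b) follows the strategy of \cite[\S~5]{Li}.

\begin{theorem}
\label{CCR}
Let $G$ be a countable one-ended group.
\begin{enumerate}
\item[(a)] Every shift over $G$ with a safe symbol is continuous $H$-cocycle rigid for every group $H$.
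\item[(b)] Every almost $\Zz G$-projective system is continuous $H$-cocycle rigid for every solvable group $H$.
\end{enumerate}
\end{theorem}

In \S~\ref{sec-prelim}, we collect basic facts about orbit cocycles, ends and shifts. Groups with more than one end are treated in \S~\ref{sec-ex}, which contains the proof of Theorem~\ref{nonrigid}. Theorem~\ref{integral} is proved in \S~\ref{sec-integral} and Theorem~\ref{CCR} in \S~\ref{sec-CCR}. In \S~\ref{sec-concl}, we deduce Theorems~\ref{main1} and \ref{main2}.

\section{Orbit cocycles, ends and shifts with a safe symbol}
\label{sec-prelim}

A continuous $H$-cocycle for $G \acts X$ is a continuous map $a\colon G \times X \to H$ with $a(gg',x) = a(g,g'.x)\,a(g',x)$. It is cohomologous to a homomorphism $\rho\colon G \to H$ if there is a continuous map $u\colon X \to H$ with
\begin{equation}
\label{cohom}
  a(g,x) = u(g.x)\,\rho(g)\,u(x)^{-1} \qquad (g \in G,\ x \in X).
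\end{equation}
The system is continuous $H$-cocycle rigid if every continuous $H$-cocycle is cohomologous to a homomorphism.

Suppose that \eqref{coe} holds for two topologically free systems. Then $a$ and $b$ are cocycles, and for every $x \in X$, the map
$$
  a_x\colon G \to H, \quad g \mapsto a(g,x)
$$
is a bijection with inverse $b_{\varphi(x)} = b(\cdot,\varphi(x))$. This is \cite[Lemmas~2.8 and 2.10]{Li}; the proofs of these identities use only local constancy and topological freeness. We call $a$ the orbit cocycle.

\begin{lemma}[{\cite[Proposition~4.4]{Li}}]
\label{iso-conj}
If the orbit cocycle is cohomologous to an isomorphism $\rho\colon G \to H$, then the two systems are conjugate.
\end{lemma}
\begin{proof}
Take $u$ as in \eqref{cohom} and put $\psi(x) = u(x)^{-1}.\varphi(x)$. Then $\psi$ is continuous and $\psi(g.x) = \rho(g).\psi(x)$. Its image is $H$-invariant and meets every orbit, so $\psi$ is onto. If $\psi(x) = \psi(x')$, choose $g$ with $a(g,x) = u(x')u(x)^{-1}$. Then $x' = g.x$, so \eqref{cohom} gives $\rho(g) = e$, and $x' = x$. By compactness, $\psi$ is a homeomorphism.
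\end{proof}

\begin{definition}
A set $E \subseteq G$ is almost invariant if $gE \triangle E$ is finite for every $g \in G$. The group $G$ is one-ended if it is infinite and each of its almost invariant subsets is finite or cofinite.
\end{definition}

We use Stallings' theorem in the following general form.

\begin{theorem}[{\cite[Theorem~IV.6.10]{DD}}]
\label{stallings}
A countably infinite group $G$ is not one-ended if and only if it is locally finite or has one of the following forms, with $C$ finite:
\begin{enumerate}
\item[(I)] $G = B *_C D$, where $B \neq C \neq D$;
\item[(II)] $G = \langle D, t \mid tct^{-1} = \omega(c),\ c \in C \rangle$, where $C \leq D$ and $\omega\colon C \to D$ is an injective homomorphism.
\end{enumerate}
\end{theorem}

We call the splitting \emph{linear} if $[B:C] = [D:C] = 2$ in case (I), or if $C = D$ in case (II). Then $C$ is normal and $G/C$ is $D_\infty$ or $\Zz$, respectively, so $G$ is virtually cyclic. Otherwise we call the splitting \emph{branching}, and in case (I) we choose the notation so that $[D:C] \geq 3$.

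\begin{lemma}
\label{almost-constant}
Let $G$ be one-ended and let $f$ be a map from $G$ to a set. Suppose that for every $s \in G$, we have $f(sg) = f(g)$ for all but finitely many $g$. Then $f$ is constant outside a finite set.
\end{lemma}
\begin{proof}
The preimage of any set under $f$ is almost invariant. If no fibre is cofinite, then all fibres are finite, so $f$ takes infinitely many values. Dividing these values into two infinite sets, we get an almost invariant set which is neither finite nor cofinite.
\end{proof}

\begin{lemma}
\label{ends-invariant}
If topologically free systems $G \acts X$ and $H \acts Y$ are continuously orbit equivalent, then $G$ is one-ended if and only if $H$ is.
\end{lemma}
\begin{proof}
Fix $x \in X$ and put $y = \varphi(x)$. Let $E \subseteq G$ be almost invariant and let $s \in H$. The set $L = b(\{s\} \times Y)$ is finite, and $b_y(sh) \in L\,b_y(h)$ for all $h \in H$. If exactly one of $h$ and $sh$ lies in $a_x(E)$, then $b_y(h)$ therefore lies in the finite set $\bigcup_{l \in L} (E \triangle l^{-1}E)$. So $a_x(E)$ is almost invariant. By symmetry, the bijection $a_x$ identifies the almost invariant subsets of $G$ with those of $H$.
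\end{proof}

Let $A$ be a compact Hausdorff space with a distinguished point $0$. We let $G$ act on $A^G$ by $(g.x)_h = x_{hg}$. This differs from the convention in \cite{Li} only by inverting the coordinates. We write $\zero$ for the constant configuration $0$, and $\supp(x) = \{h : x_h \neq 0\}$. For $E \subseteq G$, the truncation $x^E$ agrees with $x$ on $E$ and is $0$ elsewhere.

\begin{definition}
\label{def-safe}
A \emph{shift with a safe symbol} is a non-empty closed invariant set $X \subseteq A^G$ such that $x^E \in X$ for all $x \in X$ and $E \subseteq G$. After shrinking $A$, we always assume that every letter occurs in $X$. The shift is \emph{of finite type} if there is a finite set $F \subseteq G$ containing $e$, called a window, such that $x \in A^G$ lies in $X$ whenever $x^{Fg} \in X$ for all $g \in G$.
\end{definition}

Every Bernoulli action $G \acts A^G$ is an example of finite type. For finite $A$, the shifts with a safe symbol are the subshifts which can be defined by forbidden words not containing $0$, and finite type has its usual meaning.

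\begin{lemma}
\label{basic}
Let $G$ be infinite and let $X \subseteq A^G$ be a shift with a safe symbol.
\begin{enumerate}
\item[(a)] The finitely supported points are dense in $X$. Every continuous map from $X$ to a discrete set depends on only finitely many coordinates.
\item[(b)] The only invariant clopen subsets of $X$ are $\emptyset$ and $X$.
\item[(c)] Suppose that $X$ is of finite type with window $F$, and let $1 \neq 0$ be a letter. If $\Lambda \subseteq G$ satisfies $\Lambda\Lambda^{-1} \cap FF^{-1} = \{e\}$, then the configuration $x_\Lambda$ which is $1$ on $\Lambda$ and $0$ elsewhere lies in $X$. Moreover, $G \acts X$ is topologically free.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows by truncation and compactness. The orbit closure of a finitely supported point contains $\zero$. So every non-empty invariant clopen set contains $\zero$, which gives (b).

For (c), translation and truncation show that $x_{\{h\}} \in X$ for all $h \in G$. Each set $Fg$ contains at most one point of $\Lambda$, so $x_\Lambda \in X$. Now let $g \neq e$ and let $x \in X$ be finitely supported. For $h$ outside a finite set, no set $Fg'$ meets both $\{h\}$ and $\supp(x)$, and $hg \notin \supp(x)$. Inserting the letter $1$ at $h$ then gives a point of $X$ which is not fixed by $g$. These points converge to $x$ as $h$ leaves every finite set.
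\end{proof}

\section{Groups with more than one end: Examples and counterexamples}
\label{sec-ex}

\subsection{The infinite cyclic and the infinite dihedral group}

For $\Zz$, the following result is essentially \cite[Theorem~3.2]{BT}. For minimal actions of $D_\infty$ it is due to Jiang \cite{J2}, who uses the description of bi-Lipschitz bijections of the line in \cite{BS}. Shifts are not minimal, so we give an argument which avoids minimality.

\begin{proposition}
\label{line}
Let $G$ be $\Zz$ or $D_\infty$, and let $G \acts X$ and $G \acts Y$ be continuously orbit equivalent, topologically free systems. If $\emptyset$ and $X$ are the only invariant clopen subsets of $X$, then the two systems are conjugate.
\end{proposition}
\begin{proof}
Let $S$ consist of the two generators of $\Zz$, or of two involutions generating $D_\infty$. Let $\iota$ be the automorphism of $G$ exchanging the two elements of $S$. The Cayley graph with edges $\{g,sg\}$, $s \in S$, is a line. Its automorphisms are the maps $k \mapsto \rho(k)w$ with $\rho \in \{\id,\iota\}$ and $w \in G$.

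A half-line is the set of vertices on one side of an edge. For $E, E' \subseteq G$, write $E \approx E'$ if $E \setminus E'$ and $E' \setminus E$ are finite and of the same size. This is an equivalence relation, preserved by all bijections of $G$. An infinite set with infinite complement and finitely many boundary edges is equivalent to exactly one half-line.

Fix a half-line $R$. By compactness, the maps $b_y$ are Lipschitz with a constant independent of $y$. If $\{h,sh\}$ is a boundary edge of $a_x(R)$, then $b_{\varphi(x)}$ sends its endpoints to different sides of $R$. So $b_{\varphi(x)}(h)$ lies in a finite set $L$ independent of $x$, and $h$ lies in the finite set $a(L \times X)$. Thus all boundary edges of $a_x(R)$ lie in a finite interval independent of $x$, and $a_x(R)$ is determined by its intersection with this interval. As $b$ is continuous, $x \mapsto a_x(R)$ is locally constant.

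Send $R$ to the unique half-line equivalent to $a_x(R)$. This assignment commutes with taking complements and with enlarging a half-line by one point. Hence there is a unique automorphism $\ell_x$ of the line with $\ell_x(R) \approx a_x(R)$ for all half-lines $R$. It is determined by the image of a single half-line, so it is locally constant in $x$. Write $\ell_x(k) = \rho_x(k)w(x)$.

The cocycle identity says that $a_{g.x}(k) = a_x(kg)\,a(g,x)^{-1}$. Right translations are automorphisms of the line, so uniqueness gives $\ell_{g.x}(k) = \ell_x(kg)\,a(g,x)^{-1}$. In other words,
$$
  \rho_{g.x} = \rho_x \quad \text{and} \quad a(g,x) = w(g.x)^{-1}\rho_x(g)\,w(x).
$$
By our assumption on $X$, the automorphism $\rho_x$ does not depend on $x$. Now apply Lemma~\ref{iso-conj}.
\end{proof}

\subsection{Twisting along a splitting}

Changing one free factor inside its own orbits is a familiar source of orbit equivalences in the measurable setting; see for instance \cite{MS,Bo}. We need a continuous version for splittings over finite subgroups.

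Let $G$ be of the form (I) or (II), and let $G \acts X$ be a system.

\begin{definition}
A \emph{twist} is a homeomorphism of $X$ of the form $\theta(x) = z(x).x$, where $z\colon X \to D$ is continuous and $z(c.x) = c\,z(x)\,c^{-1}$ for all $c \in C$. The \emph{twisted action} is given by $k * x = k.x$ for $k \in D$, together with
$$
  \beta * x = \theta^{-1}(\beta.\theta(x)) \ \ (\beta \in B) \ \text{ in case (I)}, \qquad t * x = t.\theta(x) \ \text{ in case (II)}.
$$
\end{definition}

Since $\theta$ commutes with $C$, these formulas respect the relations of $G$ and define an action.

\begin{lemma}
\label{twist}
If $G \acts X$ is topologically free, then so is the twisted action, and the identity of $X$ is a continuous orbit equivalence between the two actions.
\end{lemma}
\begin{proof}
Let $G$ act on $X \times G$ by $g.(x,h) = (g.x,gh)$. The homeomorphism $(x,h) \mapsto (\theta(x),z(x)h)$ commutes with $C$, so we can twist by it using the same formulas. All maps involved commute with right translation of $h$ and preserve $h^{-1}.x$. Hence the resulting action has the form $(x,h) \mapsto (g*x,a(g,x)h)$, where $a$ is a continuous cocycle for $*$ and $g * x = a(g,x).x$. We have $a(k,x) = k$ for $k \in D$, and
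$$
  a(\beta,x) = z(\beta*x)^{-1}\beta\,z(x), \qquad a(t,x) = t\,z(x).
$$
The two actions agree on $D$. So $\theta^{-1}$ is a twist for $*$, with function $x \mapsto z(\theta^{-1}(x))^{-1}$, and twisting $*$ by it gives back the original action. We obtain in the same way a continuous cocycle $b$ for the original action with $g.x = b(g,x)*x$. It satisfies $b(k,x) = k$ for $k \in D$, and
$$
  b(\beta,\theta(x)) = z(\beta*x)\,\beta\,z(x)^{-1}, \qquad b(t,\theta(x)) = t\,z(x)^{-1}.
$$
This proves continuous orbit equivalence.

The map $(g,x) \mapsto b(a(g,x),x)$ is a cocycle for $*$. By the formulas above, it equals $g$ if $g \in D \cup B$, respectively $g \in D \cup \{t\}$. Hence it equals $g$ for all $g \in G$. If $g * x = x$ on a non-empty open set, then $a(g,x) = e$ on this set, because the original action is topologically free. So $g = b(e,x) = e$.
\end{proof}

We write $\Fix(g)$ and $\Fix_*(g)$ for the fixed point sets of $g$ in the original and in the twisted action.

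\subsection{The other virtually cyclic groups}

Twists with values in a finite normal subgroup are related to the skew products used in \cite{J2}. In our situation, a single periodic orbit detects the twist.

\begin{theorem}
\label{linear}
Suppose that $G$ has a linear splitting with $C \neq \{e\}$. Let $X \subseteq A^G$ be a shift of finite type with a safe symbol, where $2 \leq |A| < \infty$. Then $G \acts X$ is not superrigid.
\end{theorem}
\begin{proof}
In case (I), put $\gamma = k\beta$ with $k \in D \setminus C$ and $\beta \in B \setminus C$. In case (II), put $\gamma = t$. The intersection of all subgroups of index $[G:\langle \gamma \rangle]$ is a characteristic subgroup of finite index inside $\langle \gamma \rangle$, and all its subgroups are characteristic in $G$. So we can choose $s = \gamma^m$, $m \geq 1$, such that $\langle s \rangle$ is characteristic and meets $FF^{-1}$ trivially, where $F$ is a window for $X$. By Lemma~\ref{basic}, $x_0 = x_{\langle s \rangle}$ lies in $X$. Every point of $G.x_0$ has stabilizer $\langle s \rangle$.

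Each subgroup $\langle cs \rangle$, $c \in C$, has finite index, and $A$ is finite. Hence $\Sigma = G.\bigcup_{c \in C} \Fix(cs)$ is a finite invariant set containing $x_0$. Choose a clopen set $U$ with $U \cap \Sigma = \{x_0\}$ such that the sets $c.U$, $c \in C$, are pairwise disjoint. Fix $d \in C \setminus \{e\}$. Define
$$
  \theta(c.y) = cd.y \qquad (c \in C,\ y \in U),
$$
and let $\theta$ be the identity elsewhere. This is a twist, with $z = cdc^{-1}$ on $c.U$.

As $C$ is normal, $g * x \in Cg.x$ for all $g$ and $x$. Hence $\Fix_*(s) \subseteq \Sigma$. On the invariant set $\Sigma \setminus G.x_0$, the map $\theta$ is the identity, so the two actions agree there. Since $G.x_0 \subseteq \Fix(s)$, it follows that $\Fix_*(s) \subseteq \Fix(s)$.

We now compute $s * x_0$. In the twisted action, $\gamma$ acts as $k\theta^{-1}\beta\theta$, respectively $t\theta$. We have $\theta(x_0) = d.x_0$, and $\theta$ fixes $g.x_0$ for all $g \notin C\langle s \rangle$. After the first application of $\theta$, the remaining factors $\theta^{\pm 1}$ are applied to points $pd.x_0$, where $p = \gamma^j$ with $0 < j < m$, or in case (I) also $p = \beta\gamma^j$ with $0 \leq j < m$. Passing to $G/C$, we see that $pd \notin C\langle s \rangle$ for all these $p$. Therefore
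$$
  s * x_0 = sd.x_0 = d.x_0 \neq x_0,
$$
and so $|\Fix_*(s)| < |\Fix(s)| < \infty$.

A conjugacy would map $\Fix_*(s)$ bijectively onto $\Fix(\rho(s))$ for an automorphism $\rho$ of $G$. But $\rho(s) = s^{\pm 1}$, so there is no conjugacy. Lemma~\ref{twist} completes the proof.
\end{proof}

\subsection{Groups with a branching splitting}
\label{ss-branch}

For the rest of \S~\ref{sec-ex}, let $X \subseteq A^G$ be a shift of finite type with a safe symbol and window $F$, and assume that $A$ is disconnected. Fix a continuous map $\chi\colon A \to \{0,1\}$ with $\chi(0) = 0$, and a letter $1$ with $\chi(1) = 1$.

Suppose that $G$ has a branching splitting, and let $T$ be its Bass--Serre tree \cite{Se}. The edges of $T$ are the cosets $gC$. The edge $gC$ joins $gD$ to $gB$ in case (I), and $gD$ to $gt^{-1}D$ in case (II). Let $v$ be the vertex $D$. Fix $d \in D \setminus C$ and put $K = C \cup Cd$. We single out two distinct edges $\varepsilon_1$, $\varepsilon_2$ at $v$ and a finite set $K' \subseteq D$:
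\begin{itemize}
\item in case (I), choose $d' \in D \setminus K$ and put $\varepsilon_1 = C$, $\varepsilon_2 = (d')^{-1}C$, $K' = K \cup \{d'\}$;
\item in case (II), put $\varepsilon_1 = C$, $\varepsilon_2 = tC$, $K' = K$.
\end{itemize}

\begin{lemma}
\label{schottky}
There are $r_1, r_2 \in G$ which freely generate a free group $\Lambda$ such that
\begin{enumerate}
\item[(i)] $\Lambda \cap D = \Lambda \cap FF^{-1} = \{e\}$;
\item[(ii)] the geodesic $[v,r_iv]$ starts with $\varepsilon_i$;
\item[(iii)] if $\lambda \in \Lambda$ and $\lambda v \in [v,r_i^{-1}v]$, then $\lambda \in \{e,r_i^{-1}\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are two $G$-orbits of oriented edges, and reversal exchanges them. For an edge $\eta$ oriented away from $v$, the half-tree $T(\eta)$ is the set of vertices beyond $\eta$. The tree has no leaves, and the vertices in $G/D$ have valence at least three. So every half-tree contains two disjoint half-trees which avoid a prescribed finite set. Moreover, every half-tree contains edges of both orbits oriented away from $v$. In case (I), this is because the orbits alternate along geodesics. In case (II), it is because at least two edges of each orbit start at every vertex.

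Hence we can choose edges $\eta_i^{\pm}$ beyond $\varepsilon_i$, oriented away from $v$, with the following properties. The edges $\eta_i^+$ and $\eta_i^-$ lie in different orbits, and the four half-trees $T(\eta_i^\pm)$ are pairwise disjoint and avoid $FF^{-1}v$. Let $r_i$ map the reverse of $\eta_i^-$ to $\eta_i^+$. Then $r_i^{\pm 1}$ maps the complement of $T(\eta_i^{\mp})$ onto $T(\eta_i^{\pm})$. This gives (ii).

Let $\Phi$ be the set of vertices outside the four half-trees. By ping-pong, every non-empty reduced word in $r_1^{\pm 1}, r_2^{\pm 1}$ maps $\Phi$ into one of the half-trees. So $\Lambda$ is free on $r_1, r_2$, the sets $\lambda\Phi$ are pairwise disjoint, and (i) holds.

The geodesics from $v$ to the initial vertices of the edges $\eta_i^{\pm}$ lie in $\Phi$. The geodesic $[v,r_i^{-1}v]$ crosses $\eta_i^-$. Its part before this edge lies in $\Phi$, and $r_i$ maps its part after this edge onto the geodesic from the initial vertex of $\eta_i^+$ to $v$. Thus $[v,r_i^{-1}v] \subseteq \Phi \cup r_i^{-1}\Phi$. Since $\lambda v \in \lambda\Phi$, we obtain (iii).
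\end{proof}

Write $r_i$ as a reduced word $k_n\tau_n k_{n-1} \cdots \tau_1 k_0$, where $k_j \in D$, and $\tau_j \in B \setminus C$ in case (I), $\tau_j = t^{\pm 1}$ in case (II). By (ii), we can arrange that these words have the form
\begin{equation}
\label{words}
\begin{array}{lll}
  r_1 = \beta_1 q_1, & r_2 = (d')^{-1}\beta_2 q_2 & \text{in case (I)},\\
  r_1 = t^{-1} q_1, & r_2 = t\,q_2 & \text{in case (II)},
\end{array}
\end{equation}
where $\beta_i \in B \setminus C$ and $q_i$ is the subword $k_{n-1}\tau_{n-1} \cdots \tau_1 k_0$. Let $P_i$ be the finite set of elements represented by right-hand segments of the word $q_i$, including $e$ and $q_i$. As the words are reduced,
\begin{equation}
\label{path}
  p^{-1}v \in [v,r_i^{-1}v] \quad \text{and} \quad p^{-1}v \neq r_i^{-1}v \qquad (p \in P_i).
\end{equation}

Our reference configuration is $x_\Lambda$, which lies in $X$ by Lemma~\ref{basic} and is fixed by $\Lambda$. Put
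$$
  W_0 = (K')^{-1}K', \qquad W = W_0 \cup W_0r_1 \cup W_0r_2 \cup K^{-1}P_1 \cup K^{-1}P_2,
$$
and define clopen sets
\begin{align*}
  M &= \{x \in X : \chi(x_h) = 1_\Lambda(h) \text{ for all } h \in W_0\},\\
  Q &= \{x \in X : \chi(x_h) = 1_\Lambda(h) \text{ for all } h \in W\}, \qquad U = M \setminus Q.
\end{align*}
Points of $M$ carry a marker at $e$, and points of $Q$ carry a correctly surrounded marker. We have $x_\Lambda \in Q \subseteq M$, and $r_i.Q \subseteq M$ because $W_0r_i \subseteq W$. Since $\Lambda \cap W_0 = \{e\}$, we have $k.M \cap M = \emptyset$ for $e \neq k \in W_0$. Hence
\begin{equation}
\label{disjoint}
  \text{the sets } k.M,\ k \in K', \text{ are pairwise disjoint.}
\end{equation}
So there is an involution $\theta$ of $X$ which exchanges $c.y$ and $cd.y$ for all $c \in C$ and $y \in U$, and which is the identity outside $K.U$. It is a twist, with $z = cdc^{-1}$ on $c.U$ and $z = cd^{-1}c^{-1}$ on $cd.U$. Let $*$ be the twisted action.

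\begin{proposition}
\label{forcing}
We have $\lambda * x_\Lambda = x_\Lambda$ for all $\lambda \in \Lambda$, and
$$
  (r_1 * Q) \cap (r_2 * Q) \subseteq Q.
$$
\end{proposition}
\begin{proof}
If $g.x_\Lambda \in M$, then $g \in \Lambda$, so that $g.x_\Lambda = x_\Lambda \in Q$. Thus the orbit of $x_\Lambda$ misses $U$, and the two actions agree on it. This proves the first assertion.

Let $x \in Q$. We claim that $p.x \notin K.U$ for all $p \in P_i$. Otherwise, $\lambda.x \in U$ for some $\lambda = k^{-1}p$ with $k \in K$. Then $\chi(x_\lambda) = 1$. As $\lambda \in W$ and $x \in Q$, this implies $\lambda \in \Lambda$. Now $\lambda^{-1}v = p^{-1}v$, so \eqref{path} and Lemma~\ref{schottky}(iii) give $\lambda = e$. Hence $x \in U$, contradicting $x \in Q$.

A letter $\tau$ of our words satisfies $\tau * y = \tau.y$ whenever $\theta$ fixes $y$ and $\tau.y$. By the claim, $q_i * x = q_i.x$, and $\theta$ fixes this point. From \eqref{words} and $\theta^{-1} = \theta$, we conclude that
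\begin{equation}
\label{arrive}
  r_1 * x = \theta(r_1.x) \quad \text{and} \quad r_2 * x = r_2.x \qquad (x \in Q).
\end{equation}
In case (I), the second formula needs one more step. There $r_2 * x = (d')^{-1}.\theta(d'r_2.x)$, and $d'r_2.x \in d'.M$ lies outside $K.U$ by \eqref{disjoint}.

Finally, let $y = r_1 * x_1 = r_2 * x_2$ with $x_1, x_2 \in Q$. By \eqref{arrive}, both $y = r_2.x_2$ and $\theta(y) = r_1.x_1$ lie in $M$. If $y \in U$, then $\theta(y) = d.y \in d.M$, contradicting \eqref{disjoint}. So $y \in M \setminus U = Q$.
\end{proof}

By a factor map, we mean an equivariant continuous surjection.

\begin{theorem}
\label{branching}
The twisted action $*$ is not a factor of any shift over $G$ with a safe symbol.
\end{theorem}
\begin{proof}
Suppose that $\pi\colon \tilde X \to X$ is a factor map from such a shift onto the twisted action. The point $\pi(\zero)$ is fixed by $d$, whereas $d * Q = d.Q$ is disjoint from $Q$. So $\zero \notin \pi^{-1}(Q)$. Choose a finite set $E \subseteq G$ such that membership in $\pi^{-1}(Q)$ depends only on the coordinates in $E$. Choose $\tilde x$ with $\pi(\tilde x) = x_\Lambda$, and put $\tilde y = \tilde x^{G \setminus E}$ and $y = \pi(\tilde y)$.

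As $\tilde y$ agrees with $\zero$ on $E$, we have $y \notin Q$. For $g \notin E^{-1}E$, the points $g.\tilde y$ and $g.\tilde x$ agree on $E$. Since $\lambda * x_\Lambda \in Q$ for all $\lambda \in \Lambda$, the set
$$
  N = \{\lambda \in \Lambda : \lambda * y \notin Q\}
$$
is finite, and it contains $e$. By Proposition~\ref{forcing}, if $\lambda \in N$, then $r_1^{-1}\lambda \in N$ or $r_2^{-1}\lambda \in N$. So $N$ contains words in $r_1^{-1}, r_2^{-1}$ of every length. This is impossible because $\Lambda$ is free on $r_1, r_2$.
\end{proof}

\subsection{Locally finite groups}

We keep the assumptions on $X$ from the beginning of \S~\ref{ss-branch}, and we put $f(x) = \chi(x_e)$.

\begin{theorem}
\label{locfin}
If $G$ is infinite and locally finite, then there is a topologically free action of $G$ on $X$ which is continuously orbit equivalent to the shift action and is not a factor of any shift of finite type over $G$ with a safe symbol.
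\end{theorem}
\begin{proof}
Write $G$ as an increasing union of finite subgroups $G_n$ with $[G_{n+1}:G_n] \geq 4$, such that $G_1$ contains an element $h_1 \notin FF^{-1}$. We construct homeomorphisms $\Theta_n(x) = z_n(x).x$ with $z_n\colon X \to G_n$ continuous, starting from $\Theta_1 = \id$. Given $\Theta_n$, put $f_n = f \circ \Theta_n^{-1}$ and
$$
  \Pi_n(y) = \{h \in G_n : f_n(h.y) = 1\}.
$$
Note that $\Pi_n(g.y) = \Pi_n(y)g^{-1}$ for $g \in G_n$. Since $\Theta_n$ permutes each $G_n$-orbit, $|\Pi_n(y)|$ is the number of $h \in G_n$ with $\chi(y_h) = 1$. Looking at $\zero$, $x_{\{e\}}$ and $x_{\{e,h_1\}}$, we see that the values of $\Pi_n$ include $\emptyset$, $\{e\}$ and a two-element set $R_n$.

Choose $g_n \in G_{n+1} \setminus G_n$ and $g_n' \in G_{n+1} \setminus (G_n \cup G_ng_n \cup g_nG_n)$. Suppose that
$$
  (R_n \cup \{g_n\})\,g = R_n \cup \{g''\}, \qquad g \in G_{n+1},\ g'' \in \{g_n,g_n'\}.
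$$
The right-hand side meets only the coset $G_n$ in two points, so $g \in G_n$ and $g'' = g_ng$. Hence $g'' = g_n$ and $g = e$. In other words, $R_n \cup \{g_n\}$ has trivial stabilizer under right translation, and $R_n \cup \{g_n'\}$ is not one of its right translates.

Let $U_n$ be the clopen set of all $y$ with $\{h \in G_{n+1} : f_n(h.y) = 1\} = R_n \cup \{g_n\}$. By the previous paragraph, the sets $h.U_n$, $h \in G_{n+1}$, are pairwise disjoint. Let $\theta_n$ exchange $kg_n.y$ and $kg_n'.y$ for all $k \in G_n$ and $y \in U_n$, and let it be the identity elsewhere. This involution commutes with $G_n$. Put $\Theta_{n+1} = \theta_n\Theta_n$, so that $f_{n+1} = f_n \circ \theta_n$. We claim that
\begin{equation}
\label{missing}
  \Pi_{n+1}(y) \neq R_n \cup \{g_n\} \qquad \text{for all } y \in X.
\end{equation}
If $y \in G_{n+1}.U_n$, then $\Pi_{n+1}(y)$ is a right translate of $R_n \cup \{g_n'\}$. Otherwise, $f_{n+1} = f_n$ on $G_{n+1}.y$, and \eqref{missing} holds because $y \notin U_n$.

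For $g \in G_n$, define $g * x = \Theta_n^{-1}(g.\Theta_n(x))$. As $\theta_n$ commutes with $G_n$, this is independent of $n$ and defines an action of $G$. It is topologically free because each group element acts by a conjugate of its original homeomorphism. It is continuously orbit equivalent to the shift action because, for $g \in G_n$,
$$
  g * x = \big(z_n(g*x)^{-1} g\, z_n(x)\big).x, \qquad g.x = \big(z_n(g.x)\, g\, z_n(x)^{-1}\big) * x.
$$
Moreover, $\{h \in G_n : f(h*x) = 1\} = \Pi_n(\Theta_n(x))$ for all $n$ and $x$.

Suppose that $\pi\colon \tilde X \to X$ is a factor map onto $*$ from a shift of finite type with a safe symbol. Choose $n$ such that $G_n$ contains a window for $\tilde X$ and all coordinates on which $f \circ \pi$ depends. Then $\tilde X$ is the product of its projections to the cosets $G_nh$, and $f(h * \pi(\tilde x))$ depends only on the restriction of $\tilde x$ to $G_nh$. So the intersections of $\{h : f(h*x) = 1\}$ with different cosets can be prescribed independently of each other. On the coset $G_nh$, every set $\Pi_n(y)h$ is possible. Prescribe $R_n$ on $G_n$, $\{g_n\}$ on $G_ng_n$, and $\emptyset$ on all other cosets. The resulting point $x$ satisfies $\Pi_{n+1}(\Theta_{n+1}(x)) = R_n \cup \{g_n\}$, contradicting \eqref{missing}.
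\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonrigid}]
By Theorem~\ref{stallings}, $G$ is locally finite or has a branching splitting. In the first case, apply Theorem~\ref{locfin}. In the second case, apply Lemma~\ref{twist} and Theorem~\ref{branching}.
\end{proof}

\begin{remark}
\label{automorphism}
Let $\rho$ be an automorphism of $G$. The map $x \mapsto x \circ \rho$ identifies the action $(g,x) \mapsto \rho(g).x$ on $X$ equivariantly with another shift of finite type with a safe symbol. So the action in Theorem~\ref{nonrigid} is not conjugate to $G \acts X$, even though our notion of conjugacy allows an automorphism of $G$.
\end{remark}

\section{From homomorphisms to isomorphisms}
\label{sec-integral}

Given an invariant homomorphism $\mu\colon C(X,\Zz) \to \Zz$ with $\mu(1) = 1$, we write $\mu(V) = \mu(1_V)$ for clopen sets $V$. We do not require $\mu$ to be positive. The next proof is a mass transport argument, which takes the place of the F{\o}lner sets in \cite[Theorem~4.5]{Li}.

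\begin{proposition}
\label{mass}
In the situation of Theorem~\ref{integral}, every homomorphism $\rho\colon G \to H$ which is cohomologous to $a$ is an isomorphism.
\end{proposition}
\begin{proof}
Take $u$ as in \eqref{cohom}, and note that $u(X)$ is finite. For each $x$, the map
$$
  G \to H, \quad g \mapsto a(g,x)u(x) = u(g.x)\rho(g)
$$
is bijective. It sends $\ker \rho$ into $u(X)$, so $\ker \rho$ is finite.

Fix $h \in H$. By bijectivity, the clopen sets $V_g = \{x : u(g.x) = h\rho(g)^{-1}\}$, $g \in G$, form a partition of $X$. Only finitely many of them are non-empty. By invariance of $\mu$,
$$
  1 = \sum_{g \in G} \mu(V_g) = \sum_{g \in G} \mu\big(u^{-1}(h\rho(g)^{-1})\big) = |\ker \rho| \cdot \mu\big(u^{-1}(h\rho(G))\big).
$$
Both factors on the right are integers. So $\rho$ is injective, and the preimage under $u$ of each coset $h\rho(G)$ has mass $1$. These preimages partition $X$, which has mass $1$. Hence there is only one coset.
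\end{proof}

Theorem~\ref{integral} follows from Proposition~\ref{mass} and Lemma~\ref{iso-conj}.

\section{Continuous cocycle rigidity via ends}
\label{sec-CCR}

In this section, $G$ is a countable one-ended group. We prove the two parts of Theorem~\ref{CCR} in turn.

Defining the transfer function on finitely supported points goes back to \cite{Sch,CJ}, and the use of a geodesic line is Cohen's idea \cite{Co}. We make two changes. Lemma~\ref{almost-constant} replaces connectivity at infinity, so that finite generation is not needed. Two successive truncations replace the gluing of configurations, so that no specification property is needed.

\begin{theorem*}[Theorem~\ref{CCR}(a)]
Every shift $X$ over $G$ with a safe symbol is continuous $H$-cocycle rigid for every group $H$.
\end{theorem*}
\begin{proof}
Let $a$ be a continuous $H$-cocycle. Since $\zero$ is a fixed point, $\rho(g) = a(g,\zero)$ is a homomorphism. For $s \in G$, let $E_s$ be a finite set of coordinates on which $a(s,\cdot)$ depends. For finitely supported $x \in X$, put $f_x(g) = a(g,x)^{-1}\rho(g)$. Then
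$$
  f_x(sg) = a(g,x)^{-1}a(s,g.x)^{-1}\rho(s)\rho(g),
$$
and therefore
\begin{equation}
\label{step}
  f_x(sg) = f_x(g) \qquad \text{whenever } E_sg \cap \supp(x) = \emptyset.
\end{equation}
By Lemma~\ref{almost-constant}, $f_x$ takes a constant value $u(x)$ outside a finite set. We also have $f_{h.x}(g) = a(h,x)f_x(gh)\rho(h)^{-1}$. Letting $g$ leave every finite set, we obtain \eqref{cohom} for all finitely supported $x$. As these points are dense, it remains to extend $u$ continuously to $X$.

By Theorem~\ref{stallings}, $G$ is not locally finite. So some finite symmetric set $S$ generates an infinite subgroup $G_0$. The Cayley graph of $G_0$ is infinite, locally finite and vertex-transitive, so it contains a geodesic line. That is, there is a sequence $(g_n)_{n \in \Zz}$ in $G_0$ with $g_0 = e$ such that $g_ng_m^{-1}$ has word length $|n-m|$. Put
$$
  E = \bigcup_{s \in S} E_s, \qquad R_\pm = \bigcup_{n \geq 0} Eg_{\pm n}, \qquad R = R_+ \cap R_-.
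$$
If $n,m \geq 0$ and $Eg_n$ meets $Eg_{-m}$, then $g_ng_{-m}^{-1}$ lies in the finite set $E^{-1}E \cap G_0$, which bounds $n+m$. Hence $R$ is finite.

By the cocycle identity, $a(g_{\pm n},x)$ depends only on the restriction of $x$ to $R_\pm$, for all $n \geq 0$. Since $u(x) = f_x(g_{\pm n})$ for large $n$, we get $u(x) = u(x^{R_\pm})$ for all finitely supported $x \in X$. Applying this twice gives
$$
  u(x) = u(x^{R_+}) = u\big((x^{R_+})^{R_-}\big) = u(x^R).
$$
Choose $n_0$ with $Eg_n \cap R = \emptyset$ for all $n \geq n_0$. By \eqref{step}, $f_{x^R}(g_n)$ is constant for $n \geq n_0$. So
$$
  u(x) = a(g_{n_0},x^R)^{-1}\rho(g_{n_0}),
$$
and the right-hand side is a continuous function on all of $X$.
\end{proof}

For almost $\Zz G$-projective systems, Li \cite[Corollary~5.9]{Li} reduces cocycle rigidity for solvable targets to a vanishing condition in cohomology, which he then verifies for duality groups. One-endedness is enough for this condition. This fact is classical (compare \cite[Theorem~IV.6.10]{DD}). We include its proof, together with a short version of Li's reduction.

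\begin{lemma}
\label{vanishing}
If $P$ is a projective $\Zz G$-module and $N$ is any $\Zz G$-module, then $H^1(G,P \otimes N) = 0$ for the diagonal action.
\end{lemma}
\begin{proof}
The module $P \otimes N$ is a direct summand of $\Zz G \otimes N'$, where $N'$ is a direct sum of copies of $N$. The latter is isomorphic to the module of finitely supported functions $G \to N'$ with the action $(gf)(h) = f(g^{-1}h)$. Let $g \mapsto m_g$ be a $1$-cocycle with values in this module, and put $f(h) = m_h(h)$. Then $f(gh) - f(h) = m_g(gh)$, i.e., $m_g = f - gf$. By Lemma~\ref{almost-constant}, $f$ becomes finitely supported after subtracting a constant. So $m$ is a coboundary.
\end{proof}

\begin{theorem*}[Theorem~\ref{CCR}(b)]
Every almost $\Zz G$-projective system $G \acts X$ is continuous $H$-cocycle rigid for every solvable group $H$.
\end{theorem*}
\begin{proof}
Write $C(X,\Zz) = \Zz \oplus P$, and let $\mu$ be the projection onto $\Zz$. We use induction on the derived length of $H$, the trivial group being clear. Let $N$ be the last non-trivial term of the derived series, and let $a$ be a continuous $H$-cocycle. By induction, $a$ is cohomologous to a homomorphism modulo $N$. After lifting the transfer function to $H$ and modifying $a$ by it, we may assume that the coset $Na(g,x)$ is independent of $x$. Since $N$ is abelian, $G$ then acts on $N$ through conjugation by $a(g,x)$.

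The map $\mu$ induces a map $C(X,N) = C(X,\Zz) \otimes N \to N$ with kernel $P \otimes N$, which we again denote by $\mu$. For a continuous function $x \mapsto n(x)h$ with $n \in C(X,N)$ and $h \in H$, define its mean to be $\mu(n)h$. This is well defined because $\mu(1) = 1$. The mean is invariant under translation by $G$. It is multiplicative because $\mu$ commutes with automorphisms of $N$. So the mean $\rho(g)$ of $a(g,\cdot)$ defines a homomorphism $\rho\colon G \to H$.

Write $a(g,x) = m_g(g.x)\rho(g)$. Then $m_g \in P \otimes N$, and the cocycle identity for $a$ becomes $m_{gh} = m_g + gm_h$. By Lemma~\ref{vanishing}, $m_g = u - gu$ for some $u \in C(X,N)$. In multiplicative notation, this is \eqref{cohom}.
\end{proof}

\section{Conclusions}
\label{sec-concl}

We now put the three ingredients together.

\begin{theorem*}[Theorem~\ref{main2}]
Let $G \acts X$ and $H \acts Y$ be continuously orbit equivalent, topologically free systems, with $G$ or $H$ one-ended. They are conjugate if $X$ is a shift with a safe symbol, or if $G \acts X$ is almost $\Zz G$-projective and $H$ is solvable.
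\end{theorem*}
\begin{proof}
By Lemma~\ref{ends-invariant}, $G$ is one-ended. In both cases, Theorem~\ref{CCR} shows that the orbit cocycle is cohomologous to a homomorphism. Let $\mu$ be evaluation at $\zero$ in the first case, and the projection of $\Zz \oplus P$ onto $\Zz$ in the second. Then Theorem~\ref{integral} applies.
\end{proof}

\begin{theorem*}[Theorem~\ref{main1}]
Let $G$ be countably infinite, and let $X$ be a subshift of finite type over $G$ with a finite alphabet, a safe symbol and more than one point. Then $G \acts X$ is superrigid if and only if $G$ is one-ended, $G \cong \Zz$ or $G \cong D_\infty$.
\end{theorem*}
\begin{proof}
The system is topologically free by Lemma~\ref{basic}(c). If $G$ is one-ended, it is superrigid by Theorem~\ref{main2}.

Let $G$ be $\Zz$ or $D_\infty$, and suppose that $G \acts X$ is continuously orbit equivalent to a topologically free system $H \acts Y$. As $\zero$ is a fixed point, the bijection $a_{\zero}\colon G \to H$ is a homomorphism. So we may take $H = G$, and Proposition~\ref{line} applies by Lemma~\ref{basic}(b).

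Let $G$ be any other countably infinite group. By Theorem~\ref{stallings}, either $G$ has a linear splitting, necessarily with $C \neq \{e\}$, or it has a branching splitting, or it is locally finite. In the first case, $G \acts X$ is not superrigid by Theorem~\ref{linear}. In the other two cases, it is not superrigid by Theorems~\ref{branching} and \ref{locfin}, together with Lemma~\ref{twist} and Remark~\ref{automorphism}.
\end{proof}

Finiteness of the alphabet was used only in Theorem~\ref{linear}. Bernoulli actions of infinite groups with a non-trivial connected base are always superrigid, because their cocycles are constant \cite[\S~3]{Li}. For all other compact bases, we have proved the following.

\begin{corollary}
Let $A$ be a disconnected compact Hausdorff space, and let $G$ be a countably infinite group. If $G$ is not virtually cyclic, then $G \acts A^G$ is superrigid if and only if $G$ is one-ended. It is also superrigid for $G = \Zz$ and $G = D_\infty$.
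\end{corollary}

Our methods leave one case open for infinite bases, in which periodic points can no longer be counted.

\begin{question}
Let $G$ be an infinite virtually cyclic group with a non-trivial finite normal subgroup, and let $A$ be an infinite disconnected compact space, for instance the Cantor set. Is $G \acts A^G$ superrigid?
\end{question}

\begin{thebibliography}{99}

\bibitem{BS} I. Benjamini and A. Shamov, \emph{Bi-Lipschitz bijections of $\Zz$}, Anal. Geom. Metr. Spaces 3 (2015).

\bibitem{Bo} L. Bowen, \emph{Orbit equivalence, coinduced actions and free products}, Groups Geom. Dyn. 5 (2011); arXiv:0906.4573.

\bibitem{BT} M. Boyle and J. Tomiyama, \emph{Bounded topological orbit equivalence and C*-algebras}, J. Math. Soc. Japan 50 (1998).

\bibitem{BrT} C. Bruce and T. Takeishi, \emph{Every countable group is the outer automorphism group of a topological full group}, arXiv:2612.03189.

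\bibitem{CJ} N.-P. Chung and Y. Jiang, \emph{Continuous cocycle superrigidity for shifts and groups with one end}, Math. Ann. 368 (2017); arXiv:1603.00114.

\bibitem{Co} D. B. Cohen, \emph{Continuous cocycle superrigidity for the full shift over a finitely generated torsion group}, Int. Math. Res. Not. (2020); arXiv:1706.03743.

\bibitem{DD} W. Dicks and M. J. Dunwoody, \emph{Groups acting on graphs}, Cambridge University Press, 1989.

\bibitem{J1} Y. Jiang, \emph{Continuous cocycle superrigidity for coinduced actions and relative ends}, arXiv:1711.02251.

\bibitem{J2} Y. Jiang, \emph{On continuous orbit equivalence rigidity for virtually cyclic group actions}, arXiv:2106.06221.

\bibitem{J3} Y. Jiang, \emph{Continuous orbit equivalence rigidity for left-right wreath product actions}, arXiv:2201.10765.

\bibitem{Li} X. Li, \emph{Continuous orbit equivalence rigidity}, Ergodic Theory Dynam. Systems 38 (2018); arXiv:1503.01704. Statement numbers refer to the arXiv version.

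\bibitem{MS} N. Monod and Y. Shalom, \emph{Orbit equivalence rigidity and bounded cohomology}, Ann. of Math. 164 (2006).

\bibitem{Po} S. Popa, \emph{Cocycle and orbit equivalence superrigidity for malleable actions of $w$-rigid groups}, Invent. Math. 170 (2007).

\bibitem{Sch} K. Schmidt, \emph{The cohomology of higher-dimensional shifts of finite type}, Pacific J. Math. 170 (1995).

\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
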